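# Reshaping trapped-ion gate noise of any strength into any quantum channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repetition code circuits have been used to turn the native noise of Mølmer-Sørensen gates into a small family of one-qubit logical channels. We show that they can turn it into any prescribed channel, however strong the motional noise is. The construction needs three-ion gates and ideal single-qubit operations with feedforward. A target circuit of size $T$ is reproduced to error $\epsilon$ with $O(T\log^2(T/\epsilon))$ noisy gates, and every channel of full Kraus rank is reproduced exactly. The noise enters only through two measurable probabilities. For heralded entanglement we prove matching upper and lower bounds, in both the accuracy and the noise strength.

---

Hardware noise can help to simulate open quantum systems if it can be given the right form [1,2]. Ma, Hanks, Gneusheva and Kim [1] began this program for trapped-ion entangling gates. They derived an approximate channel for the Mølmer-Sørensen (MS) gate and reshaped it with a three-qubit repetition code. Their output is a one-qubit channel with two tuning parameters, their recovery gates are taken to be noiseless, and reaching a prescribed target is left as a goal. Dambal, Taylor and Zhang [3] later showed that a target can be programmed if it lies in the convex hull of an available library of logical channels. Their resource estimates assume noise below a fault-tolerance threshold, and Grossman *et al.* [4] have studied such thresholds for microscopic multi-ion noise. Closest in method to our work, Gefen *et al.* [5] removed gate errors by repeating a noisy parity measurement. They noted that this fails when both qubits dephase in the gate basis, and posed that case as a challenge. The dominant MS error found in Ref. [1], $X_1+X_2$, is of this kind.

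Here we show that motional noise imposes no threshold on reshaping once the same gate acts on three ions. We give the exact gate channel and convert its noise into a flagged event, which the bit-flip repetition code absorbs at any noise strength. We then realize arbitrary targets and bound the cost from below. No entangling gate is treated as ideal. All results are analytical, and the longer proofs are in the Supplemental Material.

*Exact channel of a noisy MS gate* --- For a time $\tau$, $k$ ions couple to one vibrational mode through [6]

$$
H=J\,[u(t)a^\dagger+u^*(t)a],\qquad J=\tfrac12\sum_{i=1}^kX_i,\qquad u(t)=-\eta\Omega e^{i\Delta t}.
$$

Here $\eta$ is the Lamb-Dicke parameter, $\Omega$ the Rabi frequency and $\Delta$ the detuning from the sideband. The mode starts each gate in a thermal state with mean occupation $n_{\rm th}$. It dephases through the Lindblad operator $\sqrt{\Gamma_P}\,a^\dagger a$ and heats through $\sqrt{\Gamma_H}\,a$ and $\sqrt{\Gamma_H}\,a^\dagger$. As in Ref. [1], single-qubit gates are ideal and different gates have independent noise. We also take preparation, storage, single-qubit measurement and feedforward to be ideal.

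Let $\Pi_m$ project onto $J=m$. Treating dephasing as a fluctuating mode frequency [7] and averaging the propagator of Ref. [6] gives the exact channel (Sec. S1):

$$
\mathcal G(\rho)=\sum_{m,m'}M_{mm'}\Pi_m\rho\Pi_{m'},\qquad
M_{mm'}=\mathbb E\left[e^{i\Phi(m^2-m'^2)-R(m-m')^2}\right].\tag{1}
$$

The phase $\Phi$ and the exponent $R\ge0$ are random variables. The ideal gate has $\Phi=\pi/2$ and $R=0$. The approximation of Ref. [1] amounts to a fixed $R=r_1$ and a Gaussian $\Phi$ with mean $\pi/2$ and variance $2r_2$. We call this the Gaussian model.

The cost of reshaping is set by the contrast

$$
\kappa=\mathbb E\left[e^{-R}\sin^2\Phi\right].\tag{2}
$$

In the Gaussian model, $\kappa=e^{-r_1}(1+e^{-4r_2})/2$. In the exact model we prove that **$\kappa>0$ for every $\Gamma_P>0$, at any temperature, heating rate and detuning** (Sec. S1). The fully entangling pulse also has $\kappa>0$ when $\Gamma_P=0$.

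*From native noise to a flagged parity check* --- Apply the gate to two data ions and a probe ion prepared in $|0\rangle$, then measure the probe in the $Z$ basis. The data enter Eq. (1) only through $J_{12}=(X_1+X_2)/2$, whose eigenvalues are $j=0,\pm1$. The probe reads $0$ with probability

$$
p_j=\tfrac12\left(1+\mathrm{Re}\,M_{j+\frac12,\,j-\frac12}\right)=\tfrac12\left(1+\mathbb E[e^{-R}\cos 2j\Phi]\right).\tag{3}
$$

Hence $p_{-1}=p_1$ and $p_0-p_1=\kappa$.

The noise is a function of the same observable that the probe measures. The two-dimensional sector $j=0$ is therefore decoherence-free [8], and repeating the probe does it no harm. After $L$ probes we decide whether $j=0$, with error probability at most

$$
q=e^{-L\kappa^2/2}.\tag{4}
$$

A sequence of two-ion gates lacks this property, because the two data ions then receive independent noise.

We add a fair coin that decides whether $Z_2$ is applied before and after the probing. When $j\ne0$ is declared, we measure both ions in the $X$ basis. Up to the error $q$, this gives the following check, which we call $\mathsf F$ (Sec. S2):

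- With probability $1/2$ it reports a *pass* and measures $X_1X_2$ ideally.
- Otherwise it reports a *miss* and measures $X_1$ and $X_2$ separately.

The probabilities do not depend on the state. The noise strength affects only the number of probes.

Repeated readout through an ancilla ion [9,10], half-parity measurements [11] and heralding by an auxiliary atom [12] are established techniques. What we add is that their combination removes all the motional noise in Eq. (1) from the passed outcome.

As an example, start the data in $|00\rangle$, omit the coin, and accept only if all probes read $0$. This heralds a Bell pair with probability $(p_0^L+p_1^L)/2$ and infidelity $p_1^L/(p_0^L+p_1^L)$. Take the Gaussian model with the strong-noise values $r_1=0.3456$ and $r_2=0.0094$ from Ref. [1]. One two-ion gate then gives infidelity $0.24$. Five three-ion gates with the same parameters give $2.2\times10^{-4}$, with success probability $0.23$.

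*Reshaping into a target channel* --- Measuring $X$ on one ion of the code state $\alpha|0\cdots0\rangle+\beta|1\cdots1\rangle$ only shortens the code, up to a known $Z$ correction. A miss is thus harmless. A pass, followed by $Z$ measurements on the two ions, measures the product of the logical $Z$ operators of two code blocks. This is the fusion of parity-encoded qubits known from linear optics [13,14], and related encodings have been combined with heralded atomic gates [15]. In Sec. S3 we build a universal gate set from it and prove our main result.

Let a target channel $\mathcal E$ on $n$ qubits be specified by a circuit that appends ancillas in $|0\rangle$, applies CZ gates, Hadamard gates and $Z$ rotations, and discards qubits. Let $T$ count its gates and qubits.

**Result 1 (every channel).** *Suppose $\kappa>0$ and $0<\epsilon\le\delta\le1/2$. There is a protocol with at most*

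$$
N=O\!\left(\kappa^{-2}\,T\,\log\frac T\delta\,\log\frac T\epsilon\right)\tag{5}
$$

*noisy three-ion gates that acts on an input encoded in repetition codes of length $O(\log(T/\delta))$. It aborts with an input-independent probability of at most $\delta$. Otherwise it implements*

$$
(1-\epsilon)\,\mathcal E+\epsilon\,\mathcal J\tag{6}
$$

*for some channel $\mathcal J$, with the output on bare ions. For an unknown input on bare ions the same holds, with success probability at least $2^{-n}(1-\delta)$.*

A simulation that prepares its own initial state has no unknown input, so the factor $2^{-n}$ does not arise. Local Lindblad dynamics has circuits of polynomial size [16], and can therefore be simulated efficiently at every level of motional noise.

The condition $\kappa>0$ is also necessary. If $\kappa=0$, then $\Phi\in\pi\mathbb Z$ almost surely. For three ions $m^2-m'^2\in\{0,\pm2\}$, so the phase in Eq. (1) vanishes. The remaining factor is an average over collective rotations $e^{i\theta J}$, which are product unitaries. Thus every three-ion gate of the form (1) is either universal or unable to entangle.

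The residual noise $\mathcal J$ can itself be made part of the target. We do this by mixing circuits at random, an idea used in gate synthesis [17] and in Ref. [3]. Let $\mathcal D$ be the completely depolarizing channel. A channel has full Kraus rank exactly when $\mathcal E-\lambda\mathcal D$ is completely positive for some $\lambda>0$, which we may take to be at most $1/2$.

**Result 2 (exact reshaping).** *Fix $n$ and suppose $\kappa>0$. Every such channel is implemented exactly by a random choice of circuits with nonnegative weights. For an encoded input this needs $O(\kappa^{-2}\log^2(1/\lambda))$ noisy gates and no postselection. For a bare input it needs $O(\kappa^{-2}\log(1/\lambda))$ gates and succeeds with probability $2^{-n-1}$.*

The proof is in Sec. S4. The circuits depend on the noise only through $p_0$ and $p_1$, which can be measured with the data in $|+-\rangle$ and $|++\rangle$. Exactness presupposes exact values of these two numbers, but no gate tomography is required.

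*Optimal number of noisy gates* --- Consider any protocol that starts from a product state and uses single-qubit operations, feedforward and at most $N$ gates of the form (1), on any numbers of ions. Suppose it heralds, with probability $p_s$, two ions in a Bell state with infidelity $\epsilon$.

**Result 3 (lower bounds).** *If the eigenvalues of every gate matrix $M$ lie in $[\mu_-,\mu_+]$, then $\epsilon\ge\frac12(\mu_-/\mu_+)^N$. If every gate satisfies $\|M-I\|\le g<1$ in operator norm, then*

$$
\epsilon\ \ge\ \frac{p_s^3}{4}\left[\frac{1-g^2}{(1+g^2)^2}\right]^N.\tag{7}
$$

The first bound is of the type given by general no-purification theorems [18,19]. Since $\mu_->0$ whenever $R>0$ has positive probability, it rules out a perfect CNOT on bare ions at finite cost. Some restriction on the target in Result 2 is therefore unavoidable.

The second bound fixes the dependence on the noise. In the Gaussian model with $r_1\ge2$ it gives

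$$
N\ \ge\ \frac{e^{2r_1}}{13}\,\ln\frac{p_s^3}{4\epsilon},\tag{8}
$$

while our probing scheme attains infidelity $\epsilon$ with

$$
N=\left\lceil 8e^{2r_1}\ln\frac1\epsilon\right\rceil,\qquad p_s\ge\frac{1-\epsilon}2.\tag{9}
$$

At fixed success probability the optimal cost as $\epsilon\to0$ is thus $\Theta(e^{2r_1}\log(1/\epsilon))$, and gates on more ions cannot improve it. Applied to the target $(1-\lambda)\,\mathrm{CNOT}+\lambda\mathcal D$, Eq. (8) also shows that the bare-input cost in Result 2 is optimal in this regime, up to a constant factor.

*Noise as the entangling resource* --- Take a resonant drive, $\Delta=0$. Without dephasing $\Phi=0$, so the gate is a mixture of product unitaries for any number of ions. Circuits built from it are classically simulable [20].

With any $\Gamma_P>0$ we have $\kappa>0$, and the three-ion gate becomes universal. Motional dephasing is then the only source of entanglement. This is an instance of universality induced by noise [21], here arising from the native noise of the gate.

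The two-ion gate remains a mixture of product unitaries in this setting, for every $\Gamma_P$ (Sec. S1). Three ions are therefore the minimum for which Result 1 holds under the sole condition $\kappa>0$.

*Conclusion and discussion* --- Repetition code circuits can reshape the motional noise of MS gates into any target channel, with polylogarithmic overhead and no noise threshold. This reaches the goal set in Ref. [1]. It also meets the challenge of Ref. [5] for collective dephasing, at the price of a third ion in the gate.

The absence of a threshold concerns motional noise only. Photon scattering, spin dephasing and unequal couplings of the two data ions are not corrected. The general protocol needs mid-circuit measurements, and its constants are large and unoptimized. The Bell-pair scheme needs only a few probes, all of which can be measured at the end, and would be a natural first experiment. We leave open whether the dependence on $T$ in Eq. (5) can be reduced, and whether the standard two-ion gate with mean phase $\pi/2$ has a finite threshold.

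---

# Supplemental Material

We derive the gate channel, the flagged check, the code circuits, the exact mixing and the lower bounds, in that order. For maps, $\mathcal A\ge\mathcal B$ means that $\mathcal A-\mathcal B$ is completely positive.

## S1. Details of the gate channel

*Derivation of Eq. (1).* The master equation is the average of unitary evolution under

$$
H+\dot\varphi\,a^\dagger a+\xi a^\dagger+\xi^*a,
$$

understood in the Stratonovich sense. Here $\varphi$ is a Brownian motion with variance $\Gamma_Pt$. The force $\xi$ is independent circular white noise with $\mathbb E[\xi(t)\xi^*(t')]=\Gamma_H\delta(t-t')$.

Pass to the frame rotating with $e^{-i\varphi a^\dagger a}$, which does not change the reduced state of the ions. The drive becomes $v=ue^{i\varphi}$. The force becomes $\xi e^{i\varphi}$, which has the same law as $\xi$ and is independent of $\varphi$, so we keep the name $\xi$.

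For $\xi=0$ the Magnus series ends at second order. The propagator is $e^{i\Phi J^2}D(J\alpha(\tau))$, where $D$ is the displacement operator and

$$
\alpha(t)=-i\int_0^tv(t')\,dt',\qquad
\Phi=\eta^2\Omega^2\int_0^\tau\!dt\int_0^t\!dt'\,\sin\!\big[\Delta(t-t')+\varphi(t)-\varphi(t')\big].\tag{S1}
$$

To include $\xi$, commute the force at time $t$ to the end of the gate. This replaces $a$ by $a-J[\alpha(\tau)-\alpha(t)]$. The force then contributes two commuting factors. One is a final unitary on the mode alone, which drops out of the partial trace. The other is $e^{i\theta J}$, where, given $\varphi$, the angle $\theta$ is a centered Gaussian with variance $2\Gamma_H\int_0^\tau|\alpha(\tau)-\alpha(t)|^2dt$.

A thermal state has $\langle D(\beta)\rangle=e^{-(n_{\rm th}+1/2)|\beta|^2}$. Tracing out the mode and averaging over $\theta$ gives Eq. (1), with

$$
R=\left(n_{\rm th}+\tfrac12\right)|\alpha(\tau)|^2+\Gamma_H\int_0^\tau|\alpha(\tau)-\alpha(t)|^2dt.\tag{S2}
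$$

*Positivity of $\kappa$.* Let $\Gamma_P>0$ and $\eta\Omega\tau\ne0$. Since $R$ is finite, it suffices to show that $\Phi\notin\pi\mathbb Z$ with positive probability.

By Eq. (S1), $\Phi$ is a continuous function of the path $\varphi$ in the supremum norm. The paths $\varphi_\pm(t)=(-\Delta\pm2\pi/\tau)t$ give $\Phi=\pm\eta^2\Omega^2\tau^2/2\pi$. Some convex combination of them therefore has $\Phi\notin\pi\mathbb Z$, and so does every path in a neighborhood of that combination. Brownian motion gives positive probability to every neighborhood of a continuous path starting at zero. Hence $\kappa>0$.

*Two ions on resonance.* For $\Delta=0$, the symmetry $\varphi\to-\varphi$ maps $(\Phi,R)$ to $(-\Phi,R)$. For two ions $J^2=(1+X_1X_2)/2$, so the equal mixture of $e^{\pm i\Phi J^2}$ is

$$
\rho\mapsto\cos^2(\Phi/2)\,\rho+\sin^2(\Phi/2)\,X_1X_2\rho X_1X_2.
$$

The factor $e^{-R(m-m')^2}$ is the average of $e^{i\theta J}$ over a centered Gaussian $\theta$ of variance $2R$. Both are mixtures of product unitaries, and so is the gate.

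## S2. Details of the flagged check

Let $\Pi_j$ now project the data onto $J_{12}=j$. By Eq. (1), the probe outcome $s\in\{0,1\}$ acts on the data as

$$
\rho\mapsto\sum_{j,j'}W^s_{jj'}\Pi_j\rho\Pi_{j'},\qquad
W^s_{jj'}=\tfrac14\sum_{b,b'=\pm1/2}(4bb')^s\,M_{j+b,\,j'+b'}.
$$

In particular $W^0_{jj}=p_j$ and $W^1_{jj}=1-p_j$.

Before probing, apply the product unitary $e^{2\pi ilJ_{12}/3}$ with $l$ uniform in $\{0,1,2\}$, and forget $l$. This removes all terms with $j\ne j'$. The $L$ probes are then exactly equivalent to a projective measurement of $J_{12}$ with a hidden outcome $j$, followed by $L$ independent bits that equal $0$ with probability $p_j$.

Declare $j=0$ when the fraction of zeros exceeds $(p_0+p_1)/2$. Let $q_0$ and $q_1$ be the probabilities of a wrong declaration given $j=0$ and given $j\ne0$. Hoeffding's inequality gives $q_0,q_1\le e^{-2L(\kappa/2)^2}$, which is Eq. (4).

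Now toss a fair coin $\sigma=\pm1$, and apply $Z_2$ before and after the probing if $\sigma=+1$. Then $j=0$ corresponds to $X_1X_2=\sigma$. Without wrong declarations, the Kraus operators are

$$
\text{pass: }\ \frac{1+\sigma X_1X_2}{2\sqrt2},\qquad
\text{miss: }\ \frac{|x_1x_2\rangle\langle x_1x_2|}{\sqrt2},\tag{S3}
$$

where $|x_1x_2\rangle$ runs over the four $X$-basis states. This is the ideal check $\mathsf F$.

Averaged over the coin, the hidden outcome is $j=0$ with probability $1/2$ for every state. The declared flag is therefore also independent of the state. Given a declared pass, the probability that it is wrong is

$$
\frac{q_1}{1-q_0+q_1}\le q.\tag{S4}
$$

The same bound holds for a declared miss, with $q_0$ and $q_1$ exchanged.

## S3. Code circuits and proof of Result 1

We first use the ideal check. A block of length $\ell$ stores $|\bar a\rangle=|a\rangle^{\otimes\ell}$ for $a=0,1$. Logical $Z$ rotations act on any one ion, and $\bar X=X^{\otimes\ell}$. Set

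$$
w=\lceil32\ln(18T/\delta)\rceil.
$$

*Shortening.* For $\ell\ge2$, an $X$ measurement of one ion applies $1/\sqrt2$ or $\bar Z/\sqrt2$ to the remaining block. We correct the $\bar Z$. Repeating this decodes a block to a bare ion.

*Fusion.* Apply $\mathsf F$ to one ion from each of two blocks of length at least two. A miss shortens both blocks by one and preserves their logical state. After a pass, measure both ions in the $Z$ basis, with outcomes $z,z'$. By Eq. (S3), logical values $a,b$ acquire the amplitude

$$
\frac{\sigma^{a\oplus z}}{2\sqrt2}\,\delta_{a\oplus b,\;z\oplus z'}.\tag{S5}
$$

After a known $\bar Z$ correction, this is a measurement of $t=a\oplus b$ that shortens each block by one.

*Seed states.* Conjugated by Hadamard gates, a passed check measures $Z\otimes Z$. Applied to a qubit and a fresh $|+\rangle$, with an $X$ correction, it copies the qubit in the $Z$ basis. Three copies prepare either of

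$$
|G\rangle=\frac{|0000\rangle+|1111\rangle}{\sqrt2},\qquad
|\Lambda\rangle=\frac12\sum_{b,c}(-1)^{bc}|bb\rangle|cc\rangle.
$$

For $|\Lambda\rangle$, copy $|+\rangle$, apply a Hadamard gate to the copy, and then copy both qubits. Each preparation uses at most three checks and succeeds with probability $1/8$.

*Growing $|\bar+\rangle$.* Start from $|+\rangle$ and run $128w$ rounds. In each round, try to prepare $|G\rangle$. If this succeeds and the block has length at least two, fuse the two:

- After a pass, apply $\bar X^t$ to the remainder of $|G\rangle$ and merge it into the block. The length rises by two.
- After a miss, the length falls by one.

If the block has length one, replace it by $|G\rangle$ instead.

The final length is stochastically at least $1$ plus a sum of $128w$ independent steps, equal to $+2$, $-1$ or $0$ with probabilities $1/16$, $1/16$ and $7/8$. The sum has mean $8w$. By Hoeffding's inequality, the length is below $3w+1$ with probability at most

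$$
\exp\!\left[-\frac{2(5w)^2}{9\cdot128w}\right]\le e^{-w/32}.
$$

In that case we abort.

*Logical CZ.* Let blocks $A$ and $B$ have logical values $a,b$ and lengths at least $w+1$. Repeat the following round at most $w$ times.

1. Try to prepare $|\Lambda\rangle$. If this fails, end the round. Otherwise call its two length-two blocks $P$ and $Q$.
2. Fuse $A$ with $P$. After a miss, discard the seed and end the round. After a pass with outcome $t$, apply $X^t$ to the remaining ion of $P$ and $\bar Z^t$ to $Q$, and merge that ion into $A$. Block $A$ has its former length, and $Q$ is in the state $\sum_c(-1)^{ac}|cc\rangle/\sqrt2$.
3. Fuse $B$ with $Q$. After a miss, measure the remaining ion of $Q$ in the $Z$ basis, obtaining $c$. Apply $\bar Z_A^c$ and end the round. After a pass with outcome $t'$, we have $c=b\oplus t'$ and the phase is $(-1)^{ab+at'}$. Apply $\bar Z_A^{t'}$, apply $X^{t'}$ to the remaining ion of $Q$, and merge that ion into $B$. This completes the CZ, and we stop.

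An unsuccessful round preserves the logical state and shortens each block by at most one. Every fusion thus acts on blocks of length at least two. A round succeeds with probability $1/32$, so we abort with probability $(31/32)^w\le e^{-w/32}$.

*Logical Hadamard.* Let $A$ have length at least $w+1$. Grow a block $C$ in the state $|\bar+\rangle$, apply CZ between $A$ and $C$, and measure every ion of $A$ in the $X$ basis. If the product of the outcomes is $(-1)^s$, then $C$ holds the Hadamard-transformed state up to $\bar X^s$, which we correct. Its length is at least $2w+1$.

*The full circuit.* Supply the inputs with length $2w+1$, and the ancillas as $|0\rangle^{\otimes(2w+1)}$. Follow each CZ of the target circuit by two Hadamard gates on each of its qubits. Every block then has length at least $2w+1$ before every target gate. At the end, discard the unwanted blocks and decode the rest.

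To encode a bare input, grow a block $|\bar+\rangle$ and apply the fusion to the input ion and that block, aborting on a miss. By Eq. (S5), a pass transfers the input to the rest of the block, up to known logical Pauli operators. This multiplies the success probability by $1/2$ per input qubit.

There are at most $9T$ growth and CZ subroutines, each using at most $512w$ checks. The total number of checks is therefore at most some $N_F=O(Tw)$. The subroutines abort with total probability at most $9Te^{-w/32}\le\delta/2$. Every run that does not abort implements $\mathcal E$ exactly.

*Including wrong declarations.* Choose

$$
L=\lceil2\kappa^{-2}\ln(2N_F/\epsilon)\rceil,
$$

so that $q\le\epsilon/2N_F$. The order of the checks and the decision to abort depend only on the flags. The other outcomes determine only single-qubit corrections.

By Sec. S2, every flag sequence has an input-independent probability, so the map conditioned on it is a channel. By Eq. (S4), given the sequence, no declaration is wrong with probability at least $(1-q)^{N_F}\ge1-\epsilon/2$. In that event the protocol acts as the ideal one.

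The channel $\mathcal A$ conditioned on success thus satisfies $\mathcal A\ge(1-\epsilon)\mathcal E$, which is Eq. (6). The success probability is at least $(1-\epsilon/2)(1-\delta/2)\ge1-\delta$, times $2^{-n}$ for a bare input. Finally $N\le LN_F$, which gives Eq. (5). ∎

## S4. Proof of Result 2

Every $n$-qubit channel has a unitary dilation on $3n$ qubits, and every such unitary has an exact circuit whose size is bounded in terms of $n$ [22]. We may therefore use one value of $T$ for all channels.

Set $\zeta=\lambda/(2\cdot4^n)$. For any channel $\mathcal C$, Result 1 supplies an implementation

$$
\mathcal A(\mathcal C)=(1-\zeta)\,\mathcal C+\zeta\,\mathcal J(\mathcal C),
$$

with the following choices.

- For an encoded input, take $\epsilon=\delta=\zeta/2$ and output a fixed state on abort.
- For a bare input, take $\epsilon=\zeta$ and $\delta=1/2$. Lower the success probability to $2^{-n-1}$ by random rejection, so that it is the same for all $\mathcal C$.

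Equation (5) gives the stated gate counts. By Sec. S2, $\mathcal J(\mathcal C)$ depends on the noise only through $q_0$ and $q_1$, which are binomial tails determined by $p_0$ and $p_1$.

Define $\mathcal C_1=\mathcal E$ and

$$
\mathcal C_{i+1}=\mathcal E+2\big[\mathcal C_i-\mathcal A(\mathcal C_i)\big]=\mathcal E+2\zeta\big[\mathcal C_i-\mathcal J(\mathcal C_i)\big].
$$

A normalized Choi matrix is at most the identity, so every channel $\mathcal J$ obeys $\mathcal J\le4^n\mathcal D$. If $\mathcal C_i$ is a channel, then $\mathcal C_{i+1}$ is trace preserving and

$$
\mathcal C_{i+1}\ge(\lambda-2\zeta4^n)\,\mathcal D=0.
$$

By induction, every $\mathcal C_i$ is a channel.

Run circuit $i\ge1$ with probability $2^{-i}$. Since $\mathcal A(\mathcal C_i)=\mathcal C_i-\frac12\mathcal C_{i+1}+\frac12\mathcal E$, the sum telescopes:

$$
\sum_{i\ge1}2^{-i}\mathcal A(\mathcal C_i)=\tfrac12\mathcal C_1+\tfrac12\mathcal E=\mathcal E.\qquad∎
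$$

## S5. Proof of Result 3

Let $A$ be the event that the protocol heralds. Let $B$ be the event that it heralds and a final projection onto the Bell state fails. Write $\mathsf P$ for probabilities with the actual gates, so that $\mathsf P(A)=p_s$ and $\mathsf P(B)=p_s\epsilon$.

Write $\mathsf Q$ for probabilities when every gate is replaced by the one with $M=I$. That gate is a uniformly random collective rotation, so the state remains separable. A separable state has Bell fidelity at most $1/2$, and hence

$$
\mathsf Q(B)\ge\tfrac12\,\mathsf Q(A).\tag{S6}
$$

*First bound.* A positive semidefinite $M$ defines a completely positive map. Each gate therefore lies between $\mu_-$ and $\mu_+$ times its replacement. Since $M$ has unit diagonal, $\mu_-\le1\le\mu_+$. It follows that $\mathsf P(B)\ge\mu_-^N\mathsf Q(B)$ and $\mathsf P(A)\le\mu_+^N\mathsf Q(A)$, and Eq. (S6) gives the bound.

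For $R>0$ the Gaussian kernel $e^{-R(m-m')^2}$ is positive definite, and the phase in Eq. (1) conjugates it by a diagonal unitary. Thus $\mu_->0$ whenever $R>0$ has positive probability.

*Second bound.* We use the classical simulation method of noisy metrology [23]. The matrices $M^\pm=I\pm(M-I)/g$ are positive semidefinite with unit diagonal, so they define channels. They satisfy

$$
M=\tfrac{1+g}2M^++\tfrac{1-g}2M^-,\qquad I=\tfrac12M^++\tfrac12M^-.
$$

Draw $N$ hidden signs $c_i$ in advance, and let the $i$th gate used be $M^{c_i}$. Independent signs with mean $g$ reproduce $\mathsf P$, and fair signs reproduce $\mathsf Q$. The likelihood ratio $Y=\prod_i(1+gc_i)$ has

$$
\mathbb E_{\mathsf Q}[Y^2]=(1+g^2)^N,\qquad \mathbb E_{\mathsf Q}[Y^{-1}]=(1-g^2)^{-N}.
$$

The Cauchy-Schwarz inequality then gives

$$
\mathsf P(A)^2\le\mathsf Q(A)\,(1+g^2)^N,\qquad
\mathsf Q(B)^2\le\mathsf P(B)\,(1-g^2)^{-N}.
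$$

Together with Eq. (S6), these yield $p_s\epsilon\ge\frac14p_s^4(1-g^2)^N(1+g^2)^{-2N}$, which is Eq. (7). ∎

*The Gaussian model.* Here $|M_{mm'}|\le e^{-r_1(m-m')^2}$ for any number of ions. Bounding the norm by row sums and using $l^2\ge3l-2$ for integers $l\geq1$, we may take

$$
g=\frac{2e^{-r_1}}{1-e^{-3r_1}}.
$$

For $r_1\ge2$ this gives $g\le2.01e^{-r_1}<0.28$, so

$$
\ln\frac{(1+g^2)^2}{1-g^2}\le2g^2+\frac{g^2}{1-g^2}\le13e^{-2r_1}.
$$

Equation (8) follows.

For Eq. (9), probe the state $|00\rangle$ without the coin and accept when $j=0$ is declared. This state has weight $1/2$ in the sector $j=0$, where its component is the Bell state $(|+-\rangle+|-+\rangle)/\sqrt2$. The acceptance probability is at least $(1-q)/2$, and by Eq. (S4) the infidelity is at most $q$. Since $\kappa\ge e^{-r_1}/2$, taking $L=\lceil8e^{2r_1}\ln(1/\epsilon)\rceil$ in Eq. (4) gives $q\le\epsilon$.
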